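\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,slashed}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tP}{\widetilde\Psi}
\newcommand{\tX}{\widetilde\Xi}
\newcommand{\cp}[2]{\chi^{(#1|#2)}}
\newcommand{\dbl}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
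\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Dodgson polynomial identities\\ for all orders, masses and momenta}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parametric integrand of quantum electrodynamics is a sum over chord diagrams, graded by an order $k$. For one external momentum, Golz summed the orders $0$ and $1$ in terms of Dodgson polynomials and proposed a formula for the others. We sum all orders, for every graph and for arbitrary momenta, masses and covariant gauge. Each chiral component of the integrand is a coefficient of the scalar integrand, once the two Symanzik polynomials are replaced by generating polynomials of Dodgson polynomials. The proposed formula holds with $1/(k+1)!$ in place of its prefactor $2^{-k}$. The method also extends Bellon's formula for massless propagators to arbitrary masses and momenta, and to Dirac traces of any length in any dimension. Finally, we show that for scalar numerators the resulting denominators are optimal, and we decide for every tensor numerator given by a chord diagram whether the highest pole in the Kirchhoff polynomial survives.
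\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

In Schwinger parameters a scalar Feynman graph in four dimensions has the integrand $\Psi^{-2}e^{-\Xi/\Psi}$, built from its two Symanzik polynomials. A numerator of degree $2N$ in the momenta multiplies this by a sum over partial pairings \cite{Nak}. The sum has factorially many terms and puts up to $2N$ further powers of $\Psi$ into the denominator. Many of these powers cancel through identities among the minors of the graph matrix, which are known as Dodgson polynomials \cite{BrP}.

For quantum electrodynamics (QED), Golz \cite{G1,G2} organised the pairings into sums $S^k$ over chord diagrams with $2k$ free vertices, $0\le k\le N$. For a single external momentum, his two summation theorems \cite{G3} state that
\begin{equation}\label{eq:golz}
S^k=2^{-k}\sum_{l}(-\Psi)^{N-l+k}\,(l+1)!\;Z^k\big|_l\qquad\text{for }k=0,1,
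\end{equation}
where $Z^k|_l$ is a sum over partitions into $l$ parts, with one Dodgson polynomial for each part. He proposed the same formula for $k\ge2$, with a tentative description of $Z^k|_l$. He also left open the case of several external momenta, which includes the vertex function.

The other closely related result is due to Bellon \cite{Bel}. He found a partition formula for massless vacuum graphs in dimension $d$ whose numerator is a product of $N$ scalar products. By joining the external legs he also covers massless propagators, with a single denominator of exponent at most $N+d/2$, and he works out Yukawa fermion loops of length four and six. Joining the legs relies on scale invariance. Bellon raises the problem of a similar reduction in massive theories and does not treat gauge couplings.

\paragraph{Results.}
We remove these restrictions.
\begin{itemize}
\item Theorem \ref{thm:first} sums the chord diagrams for arbitrary momenta and masses. In particular,
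\[
S^k=\frac1{(k+1)!}\sum_{l}(-\Psi)^{N-l+k}\,(l+1)!\;Z^k\big|_l\qquad\text{for all }k.
\]
For one momentum, $Z^k|_l$ is the expression that Golz anticipated. So his proposal is correct except for the prefactor, which equals $2^{-k}$ only for $k\le1$.
\item Theorem \ref{thm:second} integrates over the overall scale. It yields a formula with the single denominator $(x\Psi+\Xi)^{l+2}$, $l\le N$, in which the sum over $k$ has been absorbed. Theorem \ref{thm:dim} does the same in any dimension, for products of scalar products and of Dirac traces of any length. This gives the reduction that Bellon asked for.
\item Theorem \ref{thm:pole} and proposition \ref{prop:sharp} show that these cancellations are the best possible. For a chord diagram without open indices, the integrand either has a pole at $\Psi=0$ of exactly the order shown by our formula, or has no such pole, and power counting decides which.
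\end{itemize}
Section \ref{sec:app} applies the results to an arbitrary QED graph in an arbitrary covariant gauge. None of the proofs uses \eqref{eq:golz}.

\paragraph{Methods and limitations.}
Generating a numerator by deforming the quadratic form in the exponent is a standard device; see for example \cite{Tar}. The expansion of Gaussian moments in cycles and paths is familiar from Wishart matrices \cite{KN}, and quaternionic moments are studied in \cite{Red}. Quaternionic graph Laplacians appear in \cite{BrQ}. The polynomial $x\Psi+\Xi$ is the homogeneous form of that of Lee and Pomeransky \cite{LP}. Our additional step is to fix one of the two spinor indices of every momentum. Products of traces then have a Pfaffian generating function, all of whose coefficients are Dodgson polynomials.

We do not renormalise subdivergences. Optimality refers to the integrand as a function, not to its class modulo integration by parts. For superficially convergent numerators with at least two open indices there is a range in which theorem \ref{thm:pole} shows that the highest pole cancels but does not give the order of the remaining one.

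\subsection{Graph polynomials}

Let $G$ be a connected graph with oriented edges $E_G$, loop number $h_1$ and a root $v_0$, and let $V'$ be the set of its other vertices. Let $I'$ be the $E_G\times V'$ incidence matrix, with $+1$ at the target of an edge and $-1$ at its source. With $A=\operatorname{diag}(\alpha_e)$ put
\[
M=\begin{pmatrix}A&I'\\ I'^T&0\end{pmatrix},\qquad K=M^{-1}.
\]
Then $\det M=\pm\Psi$, where $\Psi=\sum_T\prod_{e\notin T}\alpha_e$ is the Kirchhoff polynomial and $T$ runs over spanning trees. For words $\su,\sv$ of equal length over the alphabet $E_G\sqcup V'$, the \emph{Dodgson polynomial} is
\begin{equation}\label{eq:dodgson}
\cp{\su}{\sv}=\Psi\det\big(K_{\su_i\sv_j}\big).
\end{equation}
It vanishes if either word repeats a letter. Otherwise it is, up to sign, a minor of $M$, by Jacobi's theorem on complementary minors. So it is a polynomial in the $\alpha_e$. For edge letters these are the polynomials of \cite{G3}, and $\cp ee=\partial\Psi/\partial\alpha_e$. Because our $M$ is symmetric, $\cp{\su y}{\sv y}$ with one vertex letter $y$ has the opposite sign to the one in \cite{G3}.

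A Euclidean momentum $q_y$ leaves the graph at each $y\in V'$, so the edge momenta satisfy $I'^Tp=q$. The edge $e$ has mass $m_e$. Put $\fm=\sum_e\alpha_em_e^2$ and
\[
X_e=\sum_{y}\cp ey\,q_y,\qquad \Phi=-\sum_{y,z}\cp yz\,q_y\cdot q_z,\qquad \Xi=\Phi+\fm\Psi .
\]
Here $\Phi$ is the second Symanzik polynomial. For a polynomial numerator $F$, integration over the loop momenta gives \cite{Nak}
\begin{equation}\label{eq:gauss}
\cI[F]:=\int\prod_{j=1}^{h_1}\frac{\rd^d l_j}{\pi^{d/2}}\,F(p)\,e^{-\sum_e\alpha_e(p_e^2+m_e^2)}=\Psi^{-d/2}e^{-\Xi/\Psi}\,\langle F\rangle .
\end{equation}
In the average $\langle\cdot\rangle$ the $p_e$ are Gaussian, with mean $X_e/\Psi$ and covariance $\frac12K_{ef}\delta_{\mu\mu'}$. By Wick's theorem, the average of a multilinear function is a sum over the partial matchings of its arguments. Each matched pair contributes its covariance and each unmatched argument its mean.

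Open indices will be contracted with constant vectors $\eta$. To treat these like momenta, attach a new vertex $y$ to $v_0$ by an edge $e$ directed towards $y$, with $\alpha_e=m_e=0$ and $q_y=\eta$. Then $p_e=\eta$. The matrices $M$ and $K$ acquire a direct summand $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, while $\Psi$ and $\Xi$ do not change. We call $e$ a \emph{probe}. Probes and their vertices are admitted as letters, but probes are not counted in $E_G$.

If $F$ is homogeneous of degree $2N$, probes included, and $\Xi>0$, define
\begin{equation}\label{eq:mellin}
\cM[F](w)=\int_0^\infty\rd\rho\;\rho^{\,w+h_1d/2+N-1}\,\cI[F](\rho\alpha)
\end{equation}
for $\operatorname{Re}w>0$, and continue it meromorphically. At $w=|E_G|-h_1d/2-N$ this is the projective Feynman integrand. We write $(x)_j$ for the rising and $x^{\underline j}$ for the falling factorial. Except in theorem \ref{thm:dim} and the statements that refer to it, $d=4$.

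\subsection{Chord diagrams}

We follow \cite{G2,G3}. A \emph{base} $B$ is a set of $2N$ vertices with two perfect matchings $E^1$ and $E^2$, the base edges of colours $1$ and $2$. Together they form $\ell$ alternating base cycles, possibly of length two. Every vertex $u$ is labelled by an edge of $G$ or by a probe, and we write $u$ for its label as well. Labels may repeat.

A \emph{chord diagram} $D$ on $B$ is a partial matching of the vertices. Let $\cD^k$ be the set of those with $2k$ free vertices. Let $c_2(D)$ be the total number of cycles in $D\cup E^1$ and $D\cup E^2$. The paths in $D\cup E^i$ pair up the free vertices, for $i=1,2$, and so define a base $\pi_0(D)$ on them. Its number of cycles is $c_3(D)$.

Identify a vector with a matrix,
\[
p=\sum_\mu p_\mu\sigma_\mu=\begin{pmatrix}p_0+ip_3&p_2+ip_1\\-p_2+ip_1&p_0-ip_3\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \bar p=\epsilon^Tp^T\epsilon .
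\]
Then $\bar pp=p\bar p=\det p=p^2$ and $\tr(\bar pp')=2p\cdot p'$, and
\begin{equation}\label{eq:fierz}
\tfrac12\sum_\mu(\sigma_\mu)_{ai}(\sigma_\mu)_{bj}=\epsilon_{ab}\epsilon_{ij}.
\end{equation}
Write each base cycle as $u_1v_1\cdots u_rv_r$ with $(u_i,v_i)\in E^1$. This also orients $E^1$. The numerator of $B$ is
\[
F_B(p)=\prod_{\text{base cycles}}\Big(-\tr\big(\bar p_{u_1}p_{v_1}\cdots\bar p_{u_r}p_{v_r}\big)\Big).
\]
It does not depend on the direction in which a cycle is read, since $\tr Y=\tr\bar Y$. The next lemma is a two-component form of the contraction theorem of \cite{G2}.

\begin{lemma}\label{lem:contract}
Let $D$ have $j$ chords. For each chord substitute $\sigma_\mu$ at both ends and apply $\frac12\sum_\mu$. This turns $F_B$ into $(-1)^j(-2)^{c_2(D)}F_{\pi_0(D)}$.
\end{lemma}
\begin{proof}
By induction it suffices to treat one chord. After reversing cycles if necessary, one of the following consequences of \eqref{eq:fierz} applies:
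\begin{gather*}
\tfrac12\sum_\mu\tr(Y\sigma_\mu)\tr(Y'\bar\sigma_\mu)=\tr(YY'),\qquad
\tfrac12\sum_\mu\tr(Y\sigma_\mu Y'\bar\sigma_\mu)=\tr Y\tr Y',\\
\tfrac12\sum_\mu\tr(Y\sigma_\mu Y'\sigma_\mu)=-\tr(Y\bar Y').
\end{gather*}
The traces on the right run along the cycles of $\pi_0(D)$, with an empty trace $\tr1=2$ for each cycle counted by $c_2(D)$. The number of traces changes by $-1$, $+1$ and $0$ respectively. Since every trace carries a minus sign, the overall factor is $-1$ in all three cases.
\end{proof}

Wick's theorem and lemma \ref{lem:contract} give
\begin{equation}\label{eq:S}
\langle F_B\rangle=2\sum_{k=0}^N\frac{S^k}{(-\Psi)^{N+k}},\qquad
S^k:=\frac12\sum_{D\in\cD^k}(-2)^{c_2(D)}\,F_{\pi_0(D)}(X)\prod_{(u,v)\in D}\cp uv .
\end{equation}
The polynomial $S^k$ is homogeneous of degree $2k$ in the $q_y$. If there is only one momentum $q$, then $X_e=x^eq$ and
\[
F_{\pi_0(D)}(X)=(q^2)^k(-2)^{c_3(D)}\prod_{u\text{ free}}x^u .
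\]
In that case $S^k/(q^2)^k$ is exactly the chord diagram sum of \cite{G3}.

\section{Dodgson polynomials with spin}

\subsection{States}

For $E\subseteq E^1$ let $\sw(E)$ be the word $uvu'v'\cdots$ that lists the oriented edges of $E$. The order of the edges will never matter. A \emph{state} is a map $s$ from the vertices of $B$ to $\{1,2\}$ that takes different values at the two ends of each edge of $E^2$. List the edges of $E^2$, each from its end with $s=1$ to its end with $s=2$. Let $\sgn(s)$ be the sign of the permutation that takes $\sw(E^1)$ to this list.

Given $s$, let $\lambda_u\in\mathbb C^2$ be column number $s(u)$ of $p_u$, and put $\lambda\wedge\lambda'=\lambda^T\epsilon\lambda'$.

\begin{lemma}\label{lem:states}
$\displaystyle F_B=\sum_s\sgn(s)\prod_{(u,v)\in E^1}(-\lambda_u\wedge\lambda_v)$.
\end{lemma}
\begin{proof}
Both sides factor over the base cycles, so let there be only one. Since $\bar p_up_v=\epsilon^T(p_u^T\epsilon p_v)$,
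\[
\tr(\bar p_{u_1}p_{v_1}\cdots\bar p_{u_r}p_{v_r})=\sum_s\prod_{i}\epsilon_{s(u_{i+1})s(v_i)}\prod_i\lambda_{u_i}\wedge\lambda_{v_i},
\]
with indices modulo $r$. The word $u_2v_1u_3v_2\cdots u_1v_r$ differs from $\sw(E^1)$ by an $r$-cycle. Hence the first product is $(-1)^{r-1}\sgn(s)$.
\end{proof}

\subsection{Pfaffians}

Give each letter $x$ two copies $x^1,x^2$, and define the antisymmetric matrix
\[
W(x^i,y^j)=\epsilon_{ij}K_{xy}.
\]
For a word $\sw$ of even length in these letters put $\chi[\sw]=\Psi\Pf\big(W(\sw_a,\sw_b)\big)$. This notation only keeps track of signs. Let $\su$ and $\sv$ consist of the letters of $\sw$ with superscript $1$ and $2$ respectively. Then $\chi[\sw]=0$ if their lengths differ, and otherwise
\begin{equation}\label{eq:pfdet}
\chi[\sw]=\pm\cp\su\sv,
\end{equation}
with the sign of the permutation that rearranges $\sw$ into $\su_1\sv_1\su_2\sv_2\cdots$.

\begin{definition}
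Let $\sw_s(E)$ be the word $\sw(E)$ with each $u$ replaced by $u^{s(u)}$. Define
\begin{align*}
\psi_s(E)&=\chi[\sw_s(E)],\\
\phi_s(E)&=-\sum_{y,z}\ \sum_{i,j=1}^2(q_y\epsilon)_{1i}\,(q_z\epsilon)_{2j}\;\chi[\sw_s(E)\,y^iz^j],\\
\xi_s(E)&=\phi_s(E)+\fm\,\psi_s(E).
\end{align*}
\end{definition}

So $\psi_s(E)$ is a single Dodgson polynomial or zero, and $\phi_s(E)$ is a combination of Dodgson polynomials with two vertex letters. The entries $K_{ef}$, $K_{ey}$ and $K_{yz}$ have degrees $-1$, $0$ and $1$ in $\alpha$. Therefore
\begin{equation}\label{eq:deg}
\deg\psi_s(E)=h_1-|E|,\qquad \deg\xi_s(E)=h_1+1-|E|.
\end{equation}
Polarising $q\epsilon q^T=q^2\epsilon$ shows that $\phi_s(\emptyset)=\Phi$.

Introduce commuting variables $t_e$, $e\in E^1$, with $t_e^2=0$, and put $t_E=\prod_{e\in E}t_e$. The \emph{deformed Symanzik polynomials} are
\[
\tP_s=\sum_{E\subseteq E^1}t_E\,\psi_s(E),\qquad \tX_s=\sum_{E\subseteq E^1}t_E\,\xi_s(E).
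\]
Their constant terms are $\Psi$ and $\Xi$. Functions of them are defined by their finite Taylor series. For a family $f_s$ of such expressions we write
\[
\dbl f=\sum_s\sgn(s)\,[t_{E^1}]\,f_s ,
\]
where $[t_{E^1}]$ extracts the coefficient of the product of all $t_e$.

\subsection{Partition polynomials}

\begin{definition}\label{def:Z}
Let $\cE$ run over the partitions of $E^1$ into $l$ non-empty parts, and let $\cK$ run over the choices of $k$ parts of $\cE$. Define
\begin{align*}
Z^k\big|_l&=\frac12\sum_{s,\cE,\cK}\sgn(s)\prod_{E\in\cK}\Big(\phi_s(E)-\frac\Phi\Psi\psi_s(E)\Big)\prod_{E\in\cE\setminus\cK}\psi_s(E),\\
Y^k\big|_l&=\frac12\sum_{s,\cE,\cK}\sgn(s)\prod_{E\in\cK}\xi_s(E)\prod_{E\in\cE\setminus\cK}\psi_s(E),\\
Y\big|_l(x)&=\sum_{k}x^{l-k}\,Y^k\big|_l=\frac12\sum_{s,\cE}\sgn(s)\prod_{E\in\cE}\big(x\psi_s(E)+\xi_s(E)\big).
\end{align*}
\end{definition}

Since $t_e^2=0$, Taylor's formula gives, for any function $f$ of two variables,
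\begin{equation}\label{eq:taylor}
\dbl{f(\tP,\tX)}=2\sum_{0\le k\le l\le N}\big(\partial_1^{\,l-k}\partial_2^{\,k}f\big)(\Psi,\Xi)\;Y^k\big|_l .
\end{equation}

\begin{remark}
Suppose that there is a single momentum $q$, leaving at $y$. Then $\phi_s(E)=-q^2\chi[\sw_s(E)y^1y^2]$, and exchanging the values $1$ and $2$ of a state does not change its contribution. States modulo this exchange are the classes of word pairs $\mathsf P_2$ of \cite[sec.~2.3]{G3}. The product of $\sgn(s)$ and the signs in \eqref{eq:pfdet} is the sign called $\sgn_\cE$ there. Hence $Z^0|_l$ and $Z^1|_l/q^2$ are Golz's expressions. In general $Z^k|_l/(q^2)^k$ is the sum over all ways of modifying $k$ word pairs by the letter $y$, as he suggested.
\end{remark}

\section{Polynomial identities}

\subsection{The first summation theorem}

\begin{theorem}\label{thm:first}
For every graph, every base and all masses and momenta,
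\begin{equation}\label{eq:master}
\cI[F_B]=\dbl{\tP^{-2}\exp(-\tX/\tP)} .
\end{equation}
Moreover, for $0\le k\le N$,
\begin{equation}\label{eq:allk}
S^k=\frac1{(k+1)!}\sum_{l=k}^N(-\Psi)^{N-l+k}\,(l+1)!\;Z^k\big|_l .
\end{equation}
\end{theorem}

The proof rests on two lemmata, in which the state $s$ is fixed. Put $W_{uv}=\epsilon_{s(u)s(v)}K_{uv}$. By \eqref{eq:fierz}, the components $(\lambda_u)_a$ and $(\lambda_v)_b$ have covariance $\epsilon_{ab}W_{uv}$. Let $U_{uv}=\langle\lambda_u\rangle\wedge\langle\lambda_v\rangle$ and
\[
P(\tau)=\sum_{E\subseteq E^1}t_E\Pf(W+\tau U)_{\sw(E)},
\]
where rows and columns are indexed by the word $\sw(E)$. We abbreviate $P=P(0)$ and $P'=P'(0)$.

\begin{lemma}\label{lem:border}
We have $\tP_s=\Psi P$ and $\sum_Et_E\,\phi_s(E)=\Phi P+\Psi P'$. Hence $\tX_s=\Xi P+\Psi P'$.
\end{lemma}
\begin{proof}
The first equation is the definition. For the second, extend $W$ bilinearly to the combinations of letters $\mathsf q_a=\sum_{y,i}(q_y\epsilon)_{ai}\,y^i$, $a=1,2$. By multilinearity of the Pfaffian, $\phi_s(E)=-\chi[\sw_s(E)\,\mathsf q_1\mathsf q_2]$. The new entries are
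\[
W(u^{s(u)},\mathsf q_a)=\sum_yK_{uy}\,(q_y\epsilon\epsilon^T)_{a\,s(u)}=\langle\lambda_u\rangle_a,\qquad
W(\mathsf q_1,\mathsf q_2)=-\frac{\phi_s(\emptyset)}\Psi=-\frac\Phi\Psi .
\]
For an antisymmetric matrix $H$, columns $\beta,\beta'$ and a scalar $\kappa$, expansion along the last two rows gives
\[
\Pf\begin{pmatrix}H&\beta&\beta'\\-\beta^T&0&\kappa\\-\beta'^T&-\kappa&0\end{pmatrix}
=\kappa\Pf H-\partial_\tau\Pf\big(H+\tau(\beta\beta'^T-\beta'\beta^T)\big)\Big|_{\tau=0}.
\]
In our case $\beta\beta'^T-\beta'\beta^T=U$ and $\kappa=-\Phi/\Psi$. Multiplying by $-\Psi$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:wick}
$\displaystyle\Big\langle\prod_{e=(u,v)\in E^1}(1-t_e\,\lambda_u\wedge\lambda_v)\Big\rangle=P^{-2}\exp(-P'/P)$.
\end{lemma}
\begin{proof}
Consider a cycle $C=x_1y_1\cdots x_ry_r$ that alternates between distinct edges $\{x_i,y_i\}$ of $E^1$ and chords $\{y_i,x_{i+1}\}$. Let $t_C$ be the product of the variables of these $r$ edges. Let $J_C=\pm1$ have one factor $-1$ for each of them that is traversed against its orientation. For an antisymmetric matrix $H$ put
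\[
\wt_H(C)=-J_C\prod_{i=1}^rH_{y_ix_{i+1}} .
\]
This does not depend on the starting point or the direction, and we regard cycles as unrooted and undirected.

A perfect matching of the letters of $\sw(E)$ forms, together with $E$, a disjoint union of such cycles. Its term in $\Pf H_{\sw(E)}$ is the product of their weights, because the cyclic shift from $x_1y_1\cdots x_ry_r$ to $y_1x_2\cdots y_rx_1$ is odd. As $t_e^2=0$, it follows that
\[
P(\tau)=\exp\cC(\tau),\qquad \cC(\tau)=\sum_Ct_C\wt_{W+\tau U}(C).
\]

Now expand the average by Wick's theorem. Its terms are indexed by a subset $E\subseteq E^1$ and a partial matching of the ends of $E$. Each term is a product over the components of their union, which are cycles and paths. Along a component, every base edge and every chord supplies one matrix $\epsilon$. Since $\epsilon^2=-1$, a cycle $C$ contributes $t_C$ times
\[
(-1)^rJ_C\tr(\epsilon^{2r})\prod_{i=1}^rW_{y_ix_{i+1}}=-2\wt_W(C).
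\]
A path $x_1y_1\cdots x_ry_r$ is a cycle $C$ with one chord $\{y_r,x_1\}$ removed. It contributes $t_C$ times
\[
(-1)^rJ_C\;\langle\lambda_{x_1}\rangle^T\epsilon^{2r-1}\langle\lambda_{y_r}\rangle\prod_{i<r}W_{y_ix_{i+1}}
=J_C\,U_{y_rx_1}\prod_{i<r}W_{y_ix_{i+1}} .
\]
Paths correspond bijectively to cycles with one marked chord, so their contributions add up to $-\cC'(0)$. The average is therefore $\exp(-2\cC(0)-\cC'(0))$, as claimed.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:first}.}
Lemmata \ref{lem:states} and \ref{lem:wick} give
\[
\langle F_B\rangle=\dbl{P^{-2}\exp(-P'/P)} .
\]
By lemma \ref{lem:border}, $\tP_s=\Psi P$ and $\tX_s/\tP_s=\Xi/\Psi+P'/P$. Together with \eqref{eq:gauss} this proves \eqref{eq:master}.

Next, $P$ does not depend on the $q_y$, and $P'$ is quadratic in them. Comparing the terms of degree $2k$ with \eqref{eq:S} gives
\[
\frac{2S^k}{(-\Psi)^{N+k}}=\frac{(-1)^k}{k!}\dbl{P'^{\,k}P^{-k-2}} .
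\]
The constant terms of $P$ and $P'$ are $1$ and $0$. For $E\neq\emptyset$, their coefficients of $t_E$ are $\psi_s(E)/\Psi$ and $(\phi_s(E)-\Phi\psi_s(E)/\Psi)/\Psi$. So a term of $Z^k|_l$, indexed by $s$, $\cE$ and $\cK$, occurs on the right with the factor
\[
(-1)^k\,(-k-2)^{\underline{l-k}}\;\Psi^{-l}=\frac{(l+1)!}{(k+1)!}\,(-\Psi)^{-l}.
\]
The right-hand side is thus $2\sum_l\frac{(l+1)!}{(k+1)!}(-\Psi)^{-l}Z^k|_l$, which is \eqref{eq:allk}. \qed

\begin{example}
For $k=N$, lemmata \ref{lem:states} and \ref{lem:border} give directly
\[
(-\Psi)^NZ^N\big|_N=\tfrac12F_B(X)=S^N .
\]
With the prefactor $2^{-k}$, the formula would return $(N+1)!\,2^{-N}S^N$ instead. For $N=2$ this is too large by a factor $3/2$.
\end{example}

\subsection{The second summation theorem}

In $Z^k|_l$ some powers of $\Psi$ and $\Phi$ still hide in the numerator. They disappear after integration over the scale.

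\begin{theorem}\label{thm:second}
For every graph, every base and all masses and momenta with $\Xi>0$,
\begin{equation}\label{eq:proj}
\cM[F_B](w)=\Gamma(w)\dbl{\tP^{\,w-2}\,\tX^{-w}}
=2\sum_{0\le k\le l\le N}(-1)^l\,\Gamma(w+k)\,(2-w)_{l-k}\,\frac{Y^k\big|_l}{\Psi^{\,2-w+l-k}\,\Xi^{\,w+k}} .
\end{equation}
For $0<\operatorname{Re}w<2$ this equals
\begin{equation}\label{eq:completed}
\frac2{\Gamma(2-w)}\int_0^\infty\rd x\;x^{1-w}\sum_{l=0}^N(-1)^l\,(l+1)!\,\frac{Y\big|_l(x)}{(x\Psi+\Xi)^{l+2}} .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:deg}, $\tP_s$ and $\tX_s$ are homogeneous of degrees $h_1$ and $h_1+1$ in $\alpha$ and $t$ together. So \eqref{eq:master} gives
\[
\cI[F_B](\rho\alpha)=\rho^{-2h_1-N}\dbl{\tP^{-2}\exp(-\rho\,\tX/\tP)} .
\]
The formula $\int_0^\infty\rho^{w-1}e^{-\rho y}\rd\rho=\Gamma(w)y^{-w}$ may be differentiated in $y>0$. It therefore remains valid when a nilpotent term is added to $y$. This proves the first equality in \eqref{eq:proj}, and the second is \eqref{eq:taylor}. Finally, \eqref{eq:completed} follows term by term from
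\[
\int_0^\infty\frac{x^{1-w+l-k}\,\rd x}{(x\Psi+\Xi)^{l+2}}=\frac{\Gamma(2-w+l-k)\,\Gamma(w+k)}{(l+1)!\;\Psi^{\,2-w+l-k}\,\Xi^{\,w+k}} .\qedhere
\]
\end{proof}

Two-component spinors are special to four dimensions, but there is a version for every $d$. Label $1,\dots,2N$ by edges or probes. For an antisymmetric matrix $a$ put
\[
F_a=\Pf\big(-2a_{uv}\;p_u\cdot p_v\big).
\]
If $a$ is supported on a perfect matching, this is a product of scalar products. If $a_{uv}=\sgn(v-u)$, it is $(-2)^N\tr(\slashed p_1\cdots\slashed p_{2N})/\tr1$. Block diagonal matrices give products of traces. Define
\[
g^{(\su|\sv)}=(x+\fm)\,\cp\su\sv-\sum_{y,z}q_y\cdot q_z\;\cp{\su y}{\sv z},
\]
and for a subset $T\subseteq\{1,\dots,2N\}$ of size $2r$ put
\[
g(T)=\sum_{\su,\sv}\sgn(\su_1\sv_1\cdots\su_r\sv_r)\;\per\big(a_{\su_i\sv_j}\big)\;g^{(\su|\sv)} .
\]
The sum runs over ordered pairs of increasing words of length $r$ that partition $T$. The sign of a word is that of the permutation that sorts it, and $\per$ is the permanent.

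\begin{theorem}\label{thm:dim}
In dimension $d$, for all masses and momenta with $\Xi>0$, and for $0<\operatorname{Re}w<d/2$,
\begin{equation}\label{eq:dim}
\cM[F_a](w)=\int_0^\infty\frac{x^{d/2-w-1}\,\rd x}{\Gamma(d/2-w)}\sum_{l=0}^N\frac{(-1)^l\,\Gamma(d/2+l)}{(x\Psi+\Xi)^{d/2+l}}\sum_{\{T_1,\dots,T_l\}}\sgn(T_1\cdots T_l)\prod_{i=1}^lg(T_i).
\end{equation}
The last sum runs over the partitions of $\{1,\dots,2N\}$ into $l$ parts of even size, each read as an increasing word.
\end{theorem}
\begin{proof}
First fix a perfect matching $E^1$ and let $F=\prod_{(u,v)\in E^1}(-2p_u\cdot p_v)$. An \emph{orientation} of $E\subseteq E^1$ is a pair of words $(\su,\sv)$ in which $\su_i$ and $\sv_i$ are the ends of the $i$-th edge of $E$, in either order. With $\Pi_{uv}=X_u\cdot X_v/\Psi^2$ put
\[
P(\tau)=\sum_Et_E\sum_{\text{orientations}}\det(K+\tau\Pi)_{\su,\sv}.
\]
An orientation together with a term of the determinant is a union of directed alternating cycles. Hence $P(\tau)=\exp\cC(\tau)$, where an undirected cycle $C$ with $r$ chords contributes $2(-1)^{r-1}t_C\prod_{\text{chords}}(K+\tau\Pi)$ to $\cC(\tau)$.

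Apply Wick's theorem to $\prod_e(1-2t_e\,p_u\cdot p_v)$. A cycle contributes $(-1)^r\,d\,t_C\prod K$. A path with $r$ base edges and ends $u,v$ contributes $2(-1)^rt_C\,\Pi_{uv}\prod K$. So the average is $\exp(-\frac d2\cC(0)-\cC'(0))$, and
\[
\cI[F]=[t_{E^1}]\;\tP^{-d/2}\exp(-\tX/\tP),\qquad \tP:=\Psi P(0),\quad\tX:=\Xi P(0)+\Psi P'(0).
\]
Expansion along the last row and column gives
\[
\det K_{\su y,\sv z}=K_{yz}\det K_{\su,\sv}-\partial_\tau\det\big(K_{\su_i\sv_j}+\tau K_{\su_iz}K_{y\sv_j}\big)\Big|_{\tau=0}.
\]
Multiply by $-\Psi\,q_y\cdot q_z$ and sum over $y,z$. It follows that the coefficient of $t_E$ in $x\tP+\tX$ is the sum of $g^{(\su|\sv)}$ over the orientations of $E$. The proof of theorem \ref{thm:second}, with $d/2$ in place of $2$, now yields \eqref{eq:dim} for $F$, with the last sum replaced by
\[
\sum_{|\cE|=l}\ \prod_{E\in\cE}\ \sum_{\text{orientations of }E}g^{(\su|\sv)}.
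\]

Now expand $F_a$ as a sum over matchings $E^1$. Choosing a matching and a partition of its edges is the same as choosing a partition $\{T_i\}$ into even parts and a matching of each part. The sign of the matching factors accordingly. An oriented matching of a part $T$ is given by increasing words $\su,\sv$ and a permutation $\sigma$ that matches $\su_i$ with $\sv_{\sigma(i)}$. Its weight in the Pfaffian is
\[
\sgn(\su_1\sv_1\cdots\su_r\sv_r)\,\sgn(\sigma)\prod_ia_{\su_i\sv_{\sigma(i)}},
\]
and its polynomial is $\sgn(\sigma)\,g^{(\su|\sv)}$. The two factors $\sgn(\sigma)$ cancel, and the sum over $\sigma$ is the permanent.
\end{proof}

The proof uses $d$ only through $\sum_\mu\delta_{\mu\mu}=d$, so it applies in dimensional regularisation. For a massless propagator, $x\Psi+\Xi$ at $q^2=1$ is the Kirchhoff polynomial of the graph with its legs joined. If moreover $a$ is supported on a matching, \eqref{eq:dim} is Bellon's formula \cite[Theorem 2.1]{Bel}.

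\subsection{Optimality}

Throughout this section $G$ is $2$-connected and $\Phi\ne0$. Then $\Psi$ is irreducible. Indeed, $\Psi$ is linear in each variable, so a factorisation would split the cycle matroid of $G$ into a direct sum. Hence $\Psi$ divides none of the non-zero polynomials $\cp ee=\partial_e\Psi$. It does not divide $\Phi$ either, since $\Phi$ has higher degree and is linear in each variable, while $\Psi$ contains every variable.

Call a complex zero of $\Psi$ \emph{general} if $\Phi$ and all $\cp ee$, $e\in E_G$, are non-zero there. General zeros are dense in the hypersurface $\Psi=0$. At such a point the symmetric matrix $\Psi K=\pm\operatorname{adj}M$, taken without probes, has rank one. So $\Psi K=cc^T$ for a vector $c$, and with $R=\sum_yc_yq_y$ we have
\begin{equation}\label{eq:rank1}
\cp ef=c_ec_f,\qquad c_e\ne0,\qquad X_e=c_eR,\qquad R^2=-\Xi\neq0 .
\end{equation}

\begin{proposition}\label{prop:sharp}
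Without probes, the exponent $N+2$ in \eqref{eq:completed} cannot be lowered: $x\Psi+\Xi$ does not divide $Y|_N(x)$. The same holds for the exponent $N+d/2$ in \eqref{eq:dim} if $\Pf a\neq0$, in particular for all products of scalar products and Dirac traces.
\end{proposition}
\begin{proof}
If $x\Psi+\Xi$ divides a polynomial in $x$, then $\Psi$ divides its leading coefficient. Lemma \ref{lem:states} at $p_u=1$ gives $\sum_s\sgn(s)\prod_{E^1}\epsilon_{s(u)s(v)}=(-1)^N(-2)^\ell$. So the coefficient of $x^N$ in $Y|_N(x)$ is $\pm2^{\ell-1}\prod_{E^1}\cp uv$. In the term $l=N$ of \eqref{eq:dim} it is $\Pf(2a_{uv}\cp uv)$. At a general zero these equal $\pm2^{\ell-1}\prod_uc_u$ and $2^N\Pf(a)\prod_uc_u$, which are non-zero.
\end{proof}

We turn to the projective integrand and allow probes. Let $n$ vertices of $B$ be labelled by edges of $G$, and the other $b=2N-n$ by distinct probes with generic vectors. The probes cut the base cycles that contain them into $b$ arcs, possibly empty. Let $b'$ be the number of arcs with an odd number of vertices. Put
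\[
\omega=w+\lceil b/2\rceil,\qquad \nu=\lceil n/2\rceil+2-\omega,\qquad J=\frac{\cM[F_B](w)}{\Gamma(\omega)} .
\]
At the physical value of $w$, the number $\omega=|E_G|-2h_1-\lfloor n/2\rfloor$ measures superficial convergence. For integers $\omega$ the function $J$ is rational. Up to a non-zero constant it is the integrand if $\omega>0$, and the coefficient of the overall divergence if $\omega\le0$.

\begin{theorem}\label{thm:pole}
Let $\omega$ be an integer.
\begin{enumerate}
\item[(i)] If $\omega\le1+\lceil b'/2\rceil$, then $J$ has a pole of order exactly $\nu$ along $\Psi=0$.
\item[(ii)] If $\omega\ge2+\lceil b'/2\rceil$, then any pole of $J$ along $\Psi=0$ has order less than $\nu$.
\item[(iii)] If $\omega\ge2+\lceil b/2\rceil$, then $J$ has no pole along $\Psi=0$.
\end{enumerate}
For $b\le1$ we have $b'=b$, so (i) and (iii) cover all cases.
\end{theorem}

Let $f(v)$ be the value of $F_B$ when every edge momentum is set equal to $v$. Decompose it uniquely as $f=\sum_m(v^2)^mH_m(v)$, with $H_m$ harmonic of degree $n-2m$. Put $n'=\lfloor n/2\rfloor$ and $m_0=(n-b')/2$.

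\begin{lemma}\label{lem:harm}
We have $H_m=0$ for $m<m_0$. For generic probes, $H_{m_0}\ne0$ and $H_{n'}\neq0$.
\end{lemma}
\begin{proof}
Using $\bar vv=v\bar v=v^2$, write $f=(v^2)^{m_0}f_0$. In the traces of $f_0$, the remaining factors $v$ and $\bar v$ are separated cyclically by non-empty products of probes. Take $v=\operatorname{diag}(1,0)$, so that $v^2=0$ and $\bar v=\operatorname{diag}(0,1)$. Then $f_0$ is a product of entries and traces of products of independent generic matrices, times a non-zero constant. So it is non-zero, and $v^2$ does not divide $f_0$. This proves the claims about $m\le m_0$.

Now contract the probes in pairs, leaving one probe $\eta$ if $b$ is odd. By lemma \ref{lem:contract}, $f$ becomes a non-zero multiple of $(v^2)^{n'}$ or $(v^2)^{n'}v\cdot\eta$. Contraction is linear and commutes with the harmonic decomposition. Hence $H_{n'}\ne0$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:pole}.}
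In case (iii) we have $w\ge2$. Then $\tP^{\,w-2}$ in \eqref{eq:proj} is a polynomial, and only powers of $\Xi$ occur in the denominator.

For (i) and (ii), let $\cN_j$ be the sum of the terms with $j$ chords in the Wick expansion of $\langle F_B\rangle$. Probes have zero covariance, so $j\le n'$. The function $\cN_j$ is homogeneous of degree $-j$ in $\alpha$, and $\Psi^{n-j}\cN_j$ is a polynomial. With $\theta=w+N=\omega+n'$ we have $\nu=n+2-\theta$, and \eqref{eq:mellin} gives
\[
\Psi^\nu J=\sum_{j=0}^{n'}(\omega)_{n'-j}\;\Xi^{\,j-\theta}\;\Psi^{n-j}\cN_j .
\]
So any pole has order at most $\nu$, and we may assume $\nu\ge1$.

Evaluate this at a general zero of $\Psi$. By \eqref{eq:rank1} and multilinearity, $\Psi^{n-j}\cN_j$ becomes $\prod_uc_u$ times the $j$-chord Wick term of $f$ for a single vector with mean $R$ and covariance $\frac12\delta_{\mu\mu'}$. Here $u$ runs over the vertices labelled by edges. That Wick term is $(\Delta^jf)(R)/(4^jj!)$, where $\Delta$ is the Laplacian. In four dimensions
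\[
\frac{\Delta^j}{4^jj!}\,(v^2)^mH_m=\binom mj\,(n-m+1)^{\underline j}\;(v^2)^{m-j}H_m .
\]
Substitute $R^2=-\Xi$ and use
\[
(-1)^{m-j}(\omega)_{n'-j}=(\omega)_{n'-m}\,(m-\theta)^{\underline{m-j}} .
\]
Vandermonde's identity sums over $j$, giving $(n+1-\theta)^{\underline m}=(\nu-1)^{\underline m}$. Therefore
\begin{equation}\label{eq:lead}
\Psi^\nu J=\prod_uc_u\;\sum_{m=m_0}^{n'}(\omega)_{n'-m}\;(\nu-1)^{\underline m}\;\Xi^{\,m-\theta}\,H_m(R)
\end{equation}
at every general zero.

The hypothesis of (ii) says that $\nu\le m_0$. Then every falling factorial in \eqref{eq:lead} vanishes, which proves (ii).

The hypothesis of (i) says that $\nu>m_0$. If $\omega\ge1$, the term $m=m_0$ has a non-zero numerical coefficient. If $\omega\le0$, then $\nu>n'$ and the term $m=n'$ has one. In either case the corresponding $H_m$ is non-zero by lemma \ref{lem:harm}. Suppose that \eqref{eq:lead} vanished for all probe vectors. Each $H_m$ is invariant under simultaneous rotation of $v$ and the probes by $SO(4,\mathbb C)$. The sum would then vanish with $R$ replaced by any point of the quadric $v^2=R^2\ne0$. This is impossible, because non-zero harmonic polynomials of distinct degrees are linearly independent on that quadric. This proves (i). \qed

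\section{Application to Feynman integrals}\label{sec:app}

\subsection{Structure of the integrand}

Let $G$ be any connected QED graph, with fermion edges $E^f$ and photon edges $E^\gamma$. We omit couplings and overall constants. In Schwinger parameters, a fermion edge has numerator $m_e-i\slashed p_e$ and a vertex carries $\gamma_\mu$. A photon edge has numerator $\delta_{\mu\mu'}-\varepsilon\alpha_e\,p_{e,\mu}p_{e,\mu'}$, where $\varepsilon=0$ is Feynman gauge. We take
\[
\slashed p=\begin{pmatrix}0&p\\\bar p&0\end{pmatrix}.
\]
A trace of even length is then the sum of two traces of $2\times2$ matrices, one for each alternating colouring of its cycle. A trace of odd length vanishes.

Contract each external photon index with a probe. The matrix $\Lambda$ of an open fermion line is determined by the traces $\tr(P_\pm\slashed\eta\Lambda)$ and $\tr(P_\pm\slashed\eta\slashed\eta'\Lambda)$, where $P_\pm$ are the chiral projectors. So we close each open line with one or two probes, and the projector selects one colouring. Every trace is given a minus sign.

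Choose the set $T\subseteq E^f$ of edges that contribute their mass, and the set $T'\subseteq E^\gamma$ of edges that contribute their gauge term. Choose a colouring $\kappa$ of each trace. This defines a base with one vertex for each Dirac matrix. The photons outside $T'$ form a chord diagram $D$ on it. By lemma \ref{lem:contract} and theorem \ref{thm:first}, the complete integrand is
\begin{equation}\label{eq:qed}
\sum_{T,T',\kappa}(-i)^{|E^f\setminus T|}\,(-2)^{|E^\gamma\setminus T'|+c_2(D)}\prod_{e\in T}m_e\prod_{e\in T'}(-\varepsilon\alpha_e)\;\dbl{\tP^{-2}\exp(-\tX/\tP)} ,
\end{equation}
where each bracket is formed with the base $\pi_0(D)$. Theorem \ref{thm:second} applies to each term, with $w=|E_G|+|T'|-2h_1-N$.

The masses need not be equal, and the number of fermion cycles is arbitrary. The probes give the full tensor of a single graph, so transversality is not needed. In dimension $d$, the numerator is a polynomial in scalar products of edge momenta and probes, and theorem \ref{thm:dim} applies to each monomial.

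\subsection{Examples}

\subsubsection{One loop with four legs}

Let $G$ be a cycle of four coherently oriented edges, so that all $\cp uv=1$. Take $F_B=-\tr(\bar p_1p_2\bar p_3p_4)$ and write $(uv)=X_u\cdot X_v$. The six diagrams with one chord give
\[
S^1=2\big[(12)+(23)+(34)+(14)\big]-(13)-(24).
\]
The states $1212$ and $2121$ have sign $-1$, and the states $1122$ and $2211$ have sign $+1$. Lemma \ref{lem:border} gives
\[
\Psi^2Z^1\big|_1=2(23)+2(14)-(12)-(34)-(13)-(24),\qquad \Psi Z^1\big|_2=-(12)-(34).
\]
Thus $S^1=\Psi^2Z^1|_1-3\Psi Z^1|_2$ for arbitrary external momenta, in agreement with \eqref{eq:allk}.

\subsubsection{Photon propagators}

Let $G$ be a one-particle irreducible massless photon propagator with one fermion cycle, in Feynman gauge and with the external indices contracted. Then $N=h_1$ and $w=\omega=-1$. For each of the two colourings, \eqref{eq:proj} gives
\[
J=\dbl{\tX/\tP^3}=\sum_{l=1}^{h_1}(-1)^l\bigg((l+2)!\,\frac{\Phi\,Y^0\big|_l}{\Psi^{l+3}}-(l+1)!\,\frac{Y^1\big|_l}{\Psi^{l+2}}\bigg).
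\]
By \eqref{eq:S} this also equals $2(-1)^{h_1}(\Phi S^0+S^1)/\Psi^{h_1+3}$. Up to normalisation it is therefore the superficially renormalised integrand of \cite{G3}.

The graph is $2$-connected, since it has no bridge and its vertices have valence at most three. Both colourings have the same $f=(-2)^\ell(v^2)^{h_1}$, so their leading coefficients \eqref{eq:lead} add. By theorem \ref{thm:pole}, the denominator $\Psi^{h_1+3}$ cannot be lowered for any such graph.

\subsubsection{Vertex functions}

Let $G$ be a one-particle irreducible massless vertex graph without fermion cycles, in Feynman gauge, and consider $\tr(\gamma_\mu\Lambda_\mu)$. Then $N=h_1$ and $w=0$. The two external momenta lie in a plane, so we may take $q_y=\operatorname{diag}(\zeta_y,\bar\zeta_y)$ with $\zeta_y\in\mathbb C$. If $\psi_s(E)=\pm\cp\su\sv$ as in \eqref{eq:pfdet}, then
\[
\phi_s(E)=\mp\sum_{y,z}\bar\zeta_y\,\zeta_z\;\cp{\su y}{\sv z},
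\]
and both vanish if $\su$ and $\sv$ have different lengths. This is the only change needed in passing from one momentum to two.

Subtract the value at reference momenta $q'$, whose deformed polynomial is $\tX'$. Since $\tP$ does not depend on the momenta, the pole at $w=0$ in \eqref{eq:proj} cancels. For each colouring, the superficially renormalised integrand is
\[
-\dbl{\tP^{-2}\log\big(\tX/\tX'\big)} .
\]
This is the formula for a logarithmically divergent scalar graph, with the Symanzik polynomials deformed. The coefficient of the divergence is $\dbl{\tP^{-2}}$, and by theorem \ref{thm:pole} its pole along $\Psi=0$ has order exactly $h_1+2$.

\begin{thebibliography}{99}
\bibitem{Bel} M.~P.~Bellon, \emph{Numerators in parametric representations of Feynman diagrams}, SIGMA \textbf{21} (2025), 007. arXiv:2207.05028.
\bibitem{BrP} F.~Brown, \emph{On the periods of some Feynman integrals}, arXiv:0910.0114.
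\bibitem{BrQ} F.~Brown, \emph{Generalised graph Laplacians and canonical Feynman integrals with kinematics}, arXiv:2205.10094.
\bibitem{G1} M.~Golz, \emph{New graph polynomials in parametric QED Feynman integrals}, Ann. Phys. \textbf{385} (2017), 328--346.
\bibitem{G2} M.~Golz, \emph{Contraction of Dirac matrices via chord diagrams}, arXiv:1710.05164.
\bibitem{G3} M.~Golz, \emph{Dodgson polynomial identities}, arXiv:1810.06220.
\bibitem{KN} S.~Kuriki and Y.~Numata, \emph{Graph presentations for moments of noncentral Wishart distributions and their applications}, arXiv:0912.0577.
\bibitem{LP} R.~N.~Lee and A.~A.~Pomeransky, \emph{Critical points and number of master integrals}, JHEP \textbf{11} (2013), 165.
\bibitem{Nak} N.~Nakanishi, \emph{Graph Theory and Feynman Integrals}, Gordon and Breach, New York, 1971.
\bibitem{Red} C.~E.~I.~Redelmeier, \emph{Explicit multi-matrix topological expansion for quaternionic random matrices}, arXiv:1412.0646.
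\bibitem{Tar} O.~V.~Tarasov, \emph{Connection between Feynman integrals having different values of the space-time dimension}, Phys. Rev. D \textbf{54} (1996), 6479--6490.
\end{thebibliography}

\end{document}
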